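\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Hc}{\mathcal{H}(\overline{\mathbb{D}})}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Composition of analytic paraproducts with several symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite products (words) of the analytic paraproducts $T_gf=\int_0^zfg'$, $S_gf=\int_0^zf'g$ and $M_gf=fg$ on Hardy and standard weighted Bergman spaces, allowing the factors to have different symbols. We prove a dichotomy for all such words. Either the word belongs to one of three explicit families, and then its norm is given by $H^\infty$ and $BMOA$ (or Bloch) type quantities which do not involve the exponent $p$. Or it is universal: with suitable polynomial symbols it reproduces any finite matrix, up to an isometric embedding and an arbitrarily small error. The second alternative already occurs for $T_gT_h$. Thus, in contrast with dyadic paraproducts, estimating a product of two analytic paraproducts is as general a problem as estimating an arbitrary matrix.
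\end{abstract}
\maketitle

\section{Introduction}

Denote by $\H(\D)$ the analytic functions on the unit disc $\D$. For $\alpha>-1$ put $dm_\alpha=(\alpha+1)(1-|z|^2)^\alpha\,dA$, where $dA$ is area divided by $\pi$, and let $m_{-1}$ be normalized arc length on the unit circle $\T$. If $0<p<\infty$, then $\|\cdot\|_{\alpha,p}$ is the quasi-norm of $L^p(m_\alpha)$, and $A^p_\alpha$ is the corresponding weighted Bergman space or, when $\alpha=-1$, the Hardy space $H^p$. A symbol $g\in\H(\D)$ induces three \emph{analytic paraproducts},
\[
T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad
S_gf(z)=\int_0^zf'(\zeta)g(\zeta)\,d\zeta,\qquad M_gf=gf.
\]
With $\phi_a(z)=\frac{a-z}{1-\overline az}$, let $\|g\|_*$ be the Bloch or the $BMOA$ seminorm:
\[
\|g\|_*=\sup_{z\in\D}(1-|z|^2)|g'(z)|\quad(\alpha>-1),\qquad
\|g\|_*^2=\sup_{a\in\D}\int_\D(1-|\phi_a|^2)|g'|^2\,dA\quad(\alpha=-1).
\]
The operator $T_g$ is bounded on $A^p_\alpha$ exactly when $\|g\|_*<\infty$ \cite{AC,ACo,AS1,AS2,Po}, while $S_g$ and $M_g$ are bounded exactly when $g\in H^\infty$.

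A product of paraproducts may be bounded although its factors are not. Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez began the study of this phenomenon in \cite{ACFPP1}, where they settled all products of two paraproducts with a common symbol. In \cite{ACFPP2} they estimated from both sides the norm of every product of $T_g$, $S_g$ and $M_g$, and \cite{CFPP} does the same for rapidly decreasing weights. These papers concern a single symbol, and the answers in \cite{ACFPP1,ACFPP2} are conformally invariant conditions which do not depend on $p$.

Our purpose is to determine what happens when the symbols are different. For Haar paraproducts this problem was raised by Bilyk, Lacey, Li and Wick \cite{BLLW}, in connection with Sarason's problem on Toeplitz products, and Pott, Reguera, Sawyer and Wick \cite{PRSW} characterized compositions of two of them by testing conditions. Testing conditions also describe Toeplitz products on the Bergman space \cite{APR}. Moreover, $M_gT_h$ is the analytic version of the weighted Hardy operator, for which one has Muckenhoupt's criterion \cite{Mu}. All this suggests that some criterion of the same kind should hold for $T_gT_h$. We show that the situation is entirely different.

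A \emph{word} $W$ is a formal product of letters $T_{g_j}$, $S_{g_j}$, $M_{g_j}$ in which each of the variables $g_1,\dots,g_d$ occurs. Substituting $\g=(g_1,\dots,g_d)\in\H(\D)^d$ gives an operator $W(\g)$. To discard some rank one terms, we let it act on
\[
A^p_\alpha(0)=\{f\in A^p_\alpha:f(0)=0\},
\]
and $\|W(\g)\|\in[0,\infty]$ stands for its norm on this space. Boundedness on all of $A^p_\alpha$ only adds the requirement $W(\g)1\in A^p_\alpha$.

\begin{definition}\label{def:univ}
The word $W$ is \emph{universal} on $A^p_\alpha$ if the following holds. Let $\ep>0$, and let each of $\ell_1(f),\dots,\ell_N(f)$ be a finite linear combination of Taylor coefficients of $f$. Then there are polynomials $g_1,\dots,g_d$ and unit vectors $\Phi_1,\dots,\Phi_N\in L^p(m_\alpha)$, supported on pairwise disjoint sets of measure less than $\ep$, such that
\[
\Bigl\|W(\g)f-\sum_{k=1}^N\ell_k(f)\Phi_k\Bigr\|_{\alpha,p}\le\ep\|f\|_{\alpha,p}\qquad(f\in A^p_\alpha(0)).
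\]
\end{definition}

The $\Phi_k$ span an isometric copy of $\ell^p_N$, so a universal word reproduces every finite matrix.

\begin{theorem}\label{thm:two}
Let $0<p<\infty$ and $\alpha\ge-1$. Then:
\begin{enumerate}
\item[a)] $T_gT_h$, $M_gT_h$, $T_gS_h$ and $M_gS_h$ are universal on $A^p_\alpha$.
\item[b)] If $p>1$, $K$ is any compact operator on $A^p_\alpha$ and $\ep>0$, there are polynomials $g,h$ such that
\[
\bigl|\,\|T_gT_hf\|_{\alpha,p}-\|Kf\|_{\alpha,p}\bigr|\le\ep\|f\|_{\alpha,p}\qquad(f\in A^p_\alpha).
\]
The same is true on $A^p_\alpha(0)$ for every universal word.
\end{enumerate}
\end{theorem}

Consequently, if the norm of $T_gT_h$ is controlled, uniformly in $g$ and $h$, by its action on some fixed set of test functions, then that set controls the norm of every compact operator.

Our main theorem decides which words are universal and computes the norm of all the others. To state it, cut a word at every place where a letter $T$ or $M$ is immediately followed, on its right, by a letter $T$ or $S$. This gives $W=B_n\cdots B_1$, and we call the pieces \emph{blocks}. Since $S_vS_w=S_{vw}$ and $M_vM_w=M_{vw}$, each block has one of the forms
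\[
S_vT_{g_j}M_w\ \ (T\text{-block}),\qquad S_vM_w,\ v\ne1\ \ (S\text{-block}),\qquad M_w\ \ (M\text{-block}),
\]
where $v,w$ are monomials in the variables, and the monomial $1$ means that the factor is absent. The \emph{content} of the block is the monomial $vg_jw$, $vw$ or $w$, respectively. We call $W$ \emph{regular} if it is of one of the following types.
\begin{enumerate}
\item[(A)] All the monomials $v,w,g_j$ in its blocks are powers of one monomial $u$. Then $W$ is a word in the single symbol $u$, say with $k$ letters, of which $l$ are $T_u$.
\item[(B)] All its blocks are $S$-blocks $B_i=S_{v_i}M_{w_i}$ with the same content $U$, and $v_i=v_1^{\lambda_i}U^{\tau_i}$ for some real exponents $\tau_i$ and $\lambda_i\neq0$.
\item[(C)] All its blocks have the same content $U$, and $W$ is a product of $m\ge1$ strings
\[
\mathsf L\cdots\mathsf L\,\mathsf T\,\mathsf R\cdots\mathsf R,
\]
each made of $s+1\ge1$ blocks. Here, for one fixed variable $g$, $\mathsf T$ is a $T$-block containing $T_g$, $\mathsf L=S_{U/g^c}M_{g^c}$ and $\mathsf R=S_{g^c}M_{U/g^c}$. The integer $c\ge1$ may change from block to block, and the position of $\mathsf T$ from string to string.
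\end{enumerate}
For $\rho\ge1$, define $\|u\|_{*,\rho}$ like $\|u\|_*$, with $|u|^{\rho-1}|u'|$ in place of $|u'|$.

\begin{theorem}\label{thm:main}
Let $0<p<\infty$, $\alpha\ge-1$, and let $W$ be a word. Then:
\begin{enumerate}
\item[a)] $W$ is universal on $A^p_\alpha$ if and only if it is not regular.
\item[b)] If $W$ is regular then, for all $\g\in\H(\D)^d$,
\begin{align*}
\mathrm{(A)}\quad\|W(\g)\|&\simeq\|u\|_\infty^k\ \text{ if $l=0$},\qquad
\|W(\g)\|\simeq\|u\|_{*,k/l}^{\,l}\ \text{ if $l\ge1$};\\
\mathrm{(B)}\quad\|W(\g)\|&\simeq(\|U\|_\infty+\|G\|_*)^n,\quad\text{where }G'=w_1v_1';\\
\mathrm{(C)}\quad\|W(\g)\|&\simeq\|G_0\|_*^{m(s+1)}+\|G_s\|_*^m,\quad\text{where }G_j'=U^{j+1}g'/g.
\end{align*}
\item[c)] If $p<q<\infty$, the norm of $W(\g)$ on $A^q_\alpha(0)$ is bounded by a constant times its norm on $A^p_\alpha(0)$, for all $\g$, if and only if $W$ is regular.
\end{enumerate}
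\end{theorem}

Estimate (A) is the main theorem of \cite{ACFPP2}, which we quote. The remaining assertions are, as far as we know, new. For instance, a product of operators $T_{g_j}$ is universal as soon as two different variables occur in it, and a word with no repeated variable is universal unless it is a single block. In general the order of the letters matters. The word $T_gM_hS_gM_h$ is of type (C), with
\[
\|T_gM_hS_gM_h\|\simeq\Bigl\|\int_0^zhg'\Bigr\|_*^2+\Bigl\|\int_0^zgh^2g'\Bigr\|_*,
\]
whereas $S_gM_hT_gM_h$ is universal.

Universality is a statement about norms. The next result shows that infinitely many arbitrary matrices can be placed inside one product, so the qualitative problem of boundedness is no easier. On $H^2$, let $k_a(z)=(1-|a|^2)^{1/2}(1-\overline az)^{-1}$, and let $J_af=k_a\cdot(f\circ\phi_a)$, which is a self-adjoint unitary operator.

\begin{theorem}\label{thm:infinite}
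Let $0<\ep<1$, and for each $n\ge1$ let $K_nf=(\langle f,u_{n,j}\rangle)_{j=1}^{N_n}$ be any bounded operator from $H^2$ to $\C^{N_n}$. There are $g,h\in\H(\D)$ and points $a_n,b_{n,j}\in\D$ such that
\begin{equation}\label{eq:infinite}
T_gT_hf=\sum_{n=1}^\infty\sum_{j=1}^{N_n}\langle J_{a_n}f,u_{n,j}\rangle\,k_{b_{n,j}}+Ef\qquad(f\in H^2),
\end{equation}
where the series converges locally uniformly, $E$ has norm at most $\ep$ on $H^2$, and
\begin{equation}\label{eq:sep}
\sum_{(n,j)\ne(n',j')}|\langle k_{b_{n,j}},k_{b_{n',j'}}\rangle|^{1/2}\le\tfrac12.
\end{equation}
Moreover, $T_gT_h$ is bounded on $H^2$ if and only if $\sup_n\|K_n\|<\infty$.
\end{theorem}

\begin{corollary}\label{cor:testing}
Let $\mathcal E=\{\varphi k_a:a\in\D,\ \|\varphi\|_\infty\le1\}$. There are $g,h\in\H(\D)$ such that $T_gT_h$ is unbounded on $H^2$ although, for some constant $C$,
\[
\|T_gT_hF\|_{H^2}\le C\quad\text{and}\quad|\langle T_gT_hf,F\rangle|\le C\|f\|_{H^2}\qquad(F\in\mathcal E,\ f\in H^\infty).
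\]
\end{corollary}

The mechanism behind universality has no dyadic counterpart. By Mergelyan's theorem, an analytic symbol can be almost prescribed along finitely many radii, and the integrals along these radii then become arbitrary functionals. The symbol may be enormous elsewhere, but that is invisible if the other factors peak at the endpoints of the radii. We make this exact when all the symbols are real powers of one function, and we reduce every non-regular word to that situation by two limiting procedures. For the regular words, the key point is that a power $T_H^m$ cannot be cancelled by longer products of integration operators (Proposition~\ref{prop:nocancel}). In the Hardy space this rests on a stopping domain centred at the maximum of a combination of Garsia functions. We also use three tools from \cite{ACFPP1}: the dilation of symbols, an inequality for the powers of $T_g$, and the detection of the multiplication part of a word by kernels.

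Section~\ref{sec:symbols} collects known facts on the spaces of symbols. The algebraic part of the argument is in Section~\ref{sec:structure}. Theorems~\ref{thm:two} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:infinite} and its corollary in Section~\ref{sec:infinite}.

From now on $\|f\|$ means $\|f\|_{\alpha,p}$, $\kappa=(\alpha+2)/p$, and $\Hc$ consists of the functions analytic near $\overline\D$. The signs $\lesssim$ and $\simeq$ denote inequalities and equivalences up to constants, which may depend on $p$, $\alpha$ and the word.

\section{The spaces of symbols and some auxiliary estimates}\label{sec:symbols}

We shall use the following standard facts; see \cite[Section 2]{ACFPP1} and \cite{Ga,Zhu}. On $A^p_\alpha$,
\begin{equation}\label{eq:letters}
\|T_g\|\lesssim\|g\|_*\lesssim\|g\|_\infty,\qquad\|S_g\|+\|M_g\|\lesssim\|g\|_\infty.
\end{equation}
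If $g\in\Hc$ then $T_g$ is compact, and it takes bounded sequences that tend to $0$ locally uniformly into sequences that tend to $0$ in norm. With $f^*(z)=\sup_{0\le t<1}|f(tz)|$, we have
\begin{equation}\label{eq:growth}
|f(z)|+(1-|z|)|f'(z)|\lesssim(1-|z|)^{-\kappa}\|f\|,\qquad\|f^*\|\lesssim\|f\|.
\end{equation}
For each $0<q<\infty$,
\begin{equation}\label{eq:garsia}
\sup_{a\in\D}\|g\circ\phi_a-g(a)\|_{\alpha,q}\simeq\|g\|_*.
\end{equation}
The functions $k_a(z)=(1-|a|^2)^\kappa(1-\overline az)^{-2\kappa}$, which for $H^2$ are those of the introduction, satisfy
\begin{equation}\label{eq:ka}
\|k_aF\|=\|F\circ\phi_a\|,\qquad\|k_a\|_\infty\le4^\kappa k_a(a).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1 and the end of Section 1]{ACFPP2}}]\label{thm:onesymbol}
A product of $k$ letters $T_u,S_u,M_u$, of which $l$ are $T_u$, has norm on $A^p_\alpha(0)$ comparable to $\|u\|_\infty^k$ if $l=0$, and to $\|u\|_{*,k/l}^{\,l}$ if $l\ge1$.
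\end{theorem}

\begin{lemma}[{\cite[Proposition 4.1]{ACFPP1}}]\label{lem:powers}
If $T_h$ is bounded on $H^p$ and $m\ge1$, then
$\|T_hF\|_{H^p}^m\le C_{m,p}\|T_h^mF\|_{H^p}\|F\|_{H^p}^{m-1}$ for all $F\in H^p$.
\end{lemma}

Write $f_\lambda(z)=f(\lambda z)$. The next lemma is \cite[Proposition 4.3]{ACFPP1} for several symbols, and the idea of its proof is the same.

\begin{lemma}\label{lem:dilation}
For every word $W$, every $\g\in\H(\D)^d$ and $0<r<1$, we have $\|W(\g_r)\|\le\|W(\g)\|$.
\end{lemma}

\begin{proof}
Let $f$ be a polynomial with $f(0)=0$. The function $W(\g_\lambda)f(z)$ is analytic in $(\lambda,z)$ for $|\lambda|<1$, $|\lambda z|<1$. Hence $\lambda\mapsto\|W(\g_\lambda)f\|^p$ is subharmonic in $\D$. If $|\lambda|=\rho\in(r,1)$, then $W(\g_\lambda)f=(W(\g)f_{1/\lambda})_\lambda$ has norm at most $\|W(\g)\|\|f_{1/\rho}\|$. Apply the maximum principle and let $\rho\to1$. Since $W(\g_r)$ is bounded and polynomials are dense, the result follows.
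\end{proof}

\section{The structure of words in several symbols}\label{sec:structure}

\subsection{Identities for blocks}
All operators in this section act on functions that vanish at the origin, so that $S_1=I$ and $S_v=M_v-T_v$. Let $e(v)\in\Z^d$ be the exponent vector of a monomial $v$, and let $U_i$ be the content of $B_i$. Then
\begin{equation}\label{eq:block}
B_if=\chi_iU_if+\int_0^zU_if\sum_{j=1}^d\theta_{i,j}\frac{g_j'}{g_j}\,d\zeta,
\end{equation}
where $\chi_i\in\{0,1\}$ and $\theta_i\in\Z^d$ are given by
\[
(\chi_i,\theta_i)=
\begin{cases}
(0,e(g_j))&\text{if }B_i=S_vT_{g_j}M_w,\\
(1,-e(v))&\text{if }B_i=S_vM_w,\\
(1,0)&\text{if }B_i=M_w.
\end{cases}
\]
By the way the word was cut, only $B_n$ can be an $M$-block, and an $S$-block $B_i=S_vM_w$ can have $w=1$ only if $i=1$. Put
\[
\mu_0=0,\qquad\mu_i=e(U_1\cdots U_i)\quad(1\le i\le n).
\]
We say that $W$ is \emph{balanced} if all the $\mu_i$ lie in $\R\mu_n$, that is, if all the contents are powers of one monomial.

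\subsection{Powers of a single function}
Let $y\in\Hc$ have no zeros on $\overline\D$, and fix a branch of $\log y$. For $b\in\R$ define
\[
V_bf=y^{-b}\int_0^zy^{b-1}y'f\,d\zeta.
\]
An integration by parts gives the resolvent identity
\begin{equation}\label{eq:resolvent}
(a-b)V_aV_b=V_b-V_a.
\end{equation}

\begin{proposition}\label{prop:mellin}
Let $W$ be a word with $n$ blocks. For $\nu\in\R^d$ outside a finite union of hyperplanes, the numbers $P_i=\nu\cdot\mu_i$, $0\le i\le n$, are distinct, and
\begin{equation}\label{eq:mellin}
W(y^{\nu_1},\dots,y^{\nu_d})=M_{y^{P_n}}\Bigl(c_0I+\sum_{i=1}^nc_iV_{P_i}\Bigr),
\end{equation}
where the $c_i$ do not depend on $y$, and $c_i\ne0$ for $1\le i<n$.
\end{proposition}

\begin{proof}
The vectors $\mu_i$ are distinct, so the $P_i$ are distinct for generic $\nu$. Put $b_i=\nu\cdot\theta_i$. By \eqref{eq:block},
$B_iM_{y^{P_{i-1}}}=M_{y^{P_i}}(\chi_iI+b_iV_{P_i})$, and therefore
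\[
W=M_{y^{P_n}}\prod_{i=1}^n(\chi_iI+b_iV_{P_i}).
\]
By \eqref{eq:resolvent}, this product expands like the partial fractions of $\prod_i(\chi_i+b_i/(t+P_i))$. So \eqref{eq:mellin} holds with
\[
c_i=(\nu\cdot\theta_i)\prod_{l\ne i}\frac{\nu\cdot\bigl(\chi_l(\mu_l-\mu_i)+\theta_l\bigr)}{P_l-P_i}\qquad(1\le i\le n).
\]
If $i<n$ then $\theta_i\ne0$. It remains to see that $\chi_l(\mu_l-\mu_i)+\theta_l\ne0$ for $l\neq i$. This is clear if $B_l$ is a $T$-block or an $M$-block. If $B_l=S_vM_w$, the vector equals $\mu_{l-1}+e(w)-\mu_i$. When $w\ne1$, the sum of the coordinates of $\mu_{l-1}+e(w)$ lies strictly between those of $\mu_{l-1}$ and $\mu_l$, so the vector is not zero. When $w=1$ we have $l=1$, and the vector is $-\mu_i\ne0$.
\end{proof}

\subsection{Degenerations}
Let $[W]$ be the closure, in the operator norm, of $\{W(\g):\g\in\Hc^d\}$. Words are homogeneous, so $[W]$ is stable under multiplication by scalars. By \eqref{eq:letters}, the operators $W(\g)$ with polynomial symbols are dense in $[W]$. Thus in Definition~\ref{def:univ} we may replace $W(\g)$ by any element of $[W]$. In particular, if $[W']\subset[W]$ and $W'$ is universal, then so is $W$.

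\begin{proposition}\label{prop:degenerate}
If $W$ is not regular, there is an unbalanced word $W'$ such that $[W']\subset[W]$.
\end{proposition}

\begin{proof}
Assume that every word $W'$ with $[W']\subset[W]$ is balanced. We prove that $W$ is regular. In particular $W$ is balanced, so its contents are powers of a monomial $u$, which we take to be no proper power of another one. Put $\mu=e(u)$.

Suppose that $\theta_i\in\R\mu$ for all $i$. If there is a $T$-block, $u$ is the variable of its letter $T$. In every $S$-block $v$, and hence $w$, is a power of $u$. So $W$ is of type (A). From now on we assume that some $\theta_i\notin\R\mu$.

\emph{First degeneration.} Take any $\lambda\in\R^d$ with $\lambda\cdot\mu=0$ and $\lambda\cdot\theta_i\ne0$ for some $i$. Given $x,h\in\Hc$, put $g_j=xe^{t\lambda_jh}$. If $B_i$ has $k_i$ letters, then $U_i=x^{k_i}$, and \eqref{eq:block} gives
\[
B_i(\g)=B_i(x,\dots,x)+t(\lambda\cdot\theta_i)\,T_hM_x^{k_i}.
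\]
Let $W'$ be the word in $x,h$ obtained by replacing $B_i$ by $T_hM_x^{k_i}$ if $\lambda\cdot\theta_i\ne0$, and by $B_i(x,\dots,x)$ otherwise. A non-zero multiple of $W'(x,h)$ is the leading coefficient of $W(\g)$ as $t\to\infty$, so $[W']\subset[W]$. The pieces just described are the blocks of $W'$, and their contents are $hx^{k_i}$ and $x^{k_i}$, respectively. As $W'$ is balanced, $\lambda\cdot\theta_i\ne0$ for every $i$, and all the $k_i$ are equal.

It follows that all the blocks of $W$ have the same content $U$, and that no $\theta_i$ lies in $\R\mu$. In particular there is no $M$-block. Moreover, every $\lambda\perp\mu$ which annihilates $\theta_1$ annihilates all the $\theta_i$. Hence $\theta_i\in\lambda_i\theta_1+\R\mu$ with $\lambda_i\neq0$. If all the blocks are $S$-blocks, $W$ is of type (B).

\emph{Second degeneration.} Suppose finally that $W$ contains the letter $T_g$, with $g=g_1$ say, exactly $m\ge1$ times. Let $a$ be the degree of $U$ in $g$, and $b$ its total degree in the other variables. Since $e(g)\notin\R\mu$, we have $b\ge1$. Put
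\[
g_1=e^{th},\qquad g_j=xe^{-tah/b}\quad(j\ge2),
\]
so that $U=x^b$. Each block containing $T_g$ equals $tT_hM_x^b$. As $t\to0$, each of the other blocks converges in norm to the word obtained from it by deleting the letters $S_g$, $M_g$ and renaming the remaining variables $x$. Thus $t^{-m}W(\g)\to W''(x,h)$ for a word $W''$ with $[W'']\subset[W]$.

This word is balanced, and $h$ occurs in it only through $T_h$. So each of its blocks has the form $S_x^iT_hM_x^j$, with $i+j$ the same for all of them. In particular $W''$ contains neither $T_x$ nor the pair $S_xM_x$. Therefore every $T$-block of $W$ contains $T_g$, and every $S$-block $S_vM_w$ of $W$ turns into $S_x^b$ or into $M_x^b$. In the first case $w=g^c$, and $c\ge1$ because $e(v)\notin\R\mu$. In the second case $v=g^c$ with $c\ge1$. These are the blocks $\mathsf L$ and $\mathsf R$. The $m$ blocks of $W''$ come from strings $\mathsf L\cdots\mathsf L\,\mathsf T\,\mathsf R\cdots\mathsf R$ of equal length, so $W$ is of type (C).
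\end{proof}

\section{Main results}\label{sec:main}

\subsection{Unbalanced words are universal}
Fix $N$ and functionals $\ell_1,\dots,\ell_N$ as in Definition~\ref{def:univ}, and let $\xi_1,\dots,\xi_N$ be the $N$-th roots of unity. Integrals from $0$ to $\xi_k$ are taken along the radius.

\begin{lemma}\label{lem:mergelyan}
Let $b>\kappa+1$ and $\eta>0$. There are a constant $C\ne0$ and a polynomial $\beta$ such that, for $1\le k\le N$, $|\Re\beta(\xi_k)|<\eta$ and
\[
\Bigl|\frac1C\int_0^{\xi_k}(1-z^N)^be^{b\beta}f'\,dz-\ell_k(f)\Bigr|\le\eta\|f\|\qquad(f\in A^p_\alpha(0)).
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the radii $[0,\xi_k]$, and let $Y_0=(1-z^N)^b$. By \eqref{eq:growth},
\begin{equation}\label{eq:Y0}
\int_\Sigma|Y_0f'|\,|dz|\lesssim\|f\|.
\end{equation}
Let $\mathcal X$ be the Hardy--Hilbert space of the disc $|z|<\frac12$. Then $\|f'\|_{\mathcal X}\lesssim\|f\|$, and $\ell_k(f)$ is a bounded functional of $f'\in\mathcal X$. The functionals $F\mapsto\int_0^{\xi_k}\psi F\,dz$, with $\psi$ smooth and compactly supported in the open segment $(0,\xi_k/4)$, have no common zero other than $F=0$. So they are dense in $\mathcal X^*$. We obtain a function $\psi$ on $\Sigma$, smooth on each radius and vanishing near $0$ and for $|z|\ge\frac14$, such that
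\[
\Bigl|\int_0^{\xi_k}\psi f'\,dz-\ell_k(f)\Bigr|\le\frac\eta3\|f\|\qquad(1\le k\le N).
\]
The range of $\psi/Y_0$ has zero area. Choose $C\in\C$ such that $-1/C$ is not in this range, and so large that $|C|^{-1}\int_\Sigma|Y_0f'||dz|\le\frac\eta3\|f\|$. Since $\Sigma$ is contractible, $1+C\psi/Y_0=e^{b\beta_0}$ for a continuous function $\beta_0$ on $\Sigma$, and $\Re\beta_0(\xi_k)=0$. As $Y_0e^{b\beta_0}=Y_0+C\psi$, the required inequality holds for $\beta_0$ with the constant $2\eta/3$. The set $\Sigma$ has empty interior and connected complement, so by Mergelyan's theorem $\beta_0$ is a uniform limit of polynomials on $\Sigma$. In view of \eqref{eq:Y0}, any close enough polynomial $\beta$ will do.
\end{proof}

\begin{proposition}\label{prop:unbalanced}
Every unbalanced word is universal on $A^p_\alpha$.
\end{proposition}

\begin{proof}
Some $\mu_i$ is not in $\R\mu_n$, so there is $\nu$ with $\nu\cdot\mu_n=0<\nu\cdot\mu_i$. After a small perturbation, Proposition~\ref{prop:mellin} applies to $\nu$, and the largest of $P_0,\dots,P_n$ is some $P_j$ with $0<j<n$. Multiplying $\nu$ by a large number, we arrange that
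\[
P_j-P_i>2\kappa+1\qquad(0\le i\le n,\ i\ne j).
\]
In particular $b:=P_j$ and $\gamma:=P_j-P_n$ both exceed $2\kappa+1$. Given $\eta>0$, take $C$ and $\beta$ from Lemma~\ref{lem:mergelyan}. For small $\delta>0$ put
\[
\sigma(z)=1+\delta-z^N,\qquad y=\sigma e^\beta,\qquad\g=(y^{\nu_1},\dots,y^{\nu_d}).
\]
In what follows $f$ is a polynomial with $f(0)=0$, and constants do not depend on $\delta$ or $f$. Let $D_k=\{z\in\overline\D:|z-\xi_k|<\sqrt\delta\}$, and let $\Lambda$ be the norm of $\sigma^{-\gamma}1_{D_k}$, which is the same for all $k$. Since $|\sigma|\simeq\delta$ where $|z-\xi_k|<\delta$, we have
\[
\Lambda\gtrsim\delta^{\kappa-\gamma}.
\]
We examine the terms of \eqref{eq:mellin} as $\delta\to0$.

\emph{The terms with $i\ne j$.} On $\overline\D$ we have $\delta\le|\sigma|\le3$, $|y|\simeq|\sigma|$ and $|y'|\lesssim1$. For $0\le t\le1$, $|\sigma(tz)|\ge1-t^N$ and $|\sigma(z)|\le|\sigma(tz)|+1-t^N$, whence $3|\sigma(tz)|\ge|\sigma(z)|+1-t$. Integrating along the radius, we get
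\begin{equation}\label{eq:radial}
\Bigl|\int_0^zy^{P_i-1}y'f\,d\zeta\Bigr|\lesssim|\sigma(z)|^{\min(P_i,0)}f^*(z)\qquad(1\le i\le n).
\end{equation}
So each term of $W(\g)f$ with $i\ne j$, including $i=0$, is bounded by a constant times
\[
|\sigma|^{P_n-\max(P_i,0)}f^*\lesssim\delta^{2\kappa+1-\gamma}f^*.
\]
Its norm is $o(\Lambda)\|f\|$.

\emph{The term with $i=j$.} It equals $c_jy^{-\gamma}F$, where $F(z)=\int_0^zy^{b-1}y'f\,d\zeta$, and $|F|\lesssim f^*$ by \eqref{eq:radial}. Outside the sets $D_k$ we have $|\sigma|\ge|1-z^N|\gtrsim\sqrt\delta$. Hence that part has norm $O(\delta^{-\gamma/2})\|f\|=o(\Lambda)\|f\|$.

Let $z\in D_k$ and $\rho=1-\sqrt\delta$. The segments $[\rho\xi_k,\rho z]$ and $[\rho z,z]$ have length at most $\sqrt\delta$, and $|\sigma|\lesssim\sqrt\delta$ on them. By \eqref{eq:growth},
\[
|F(z)-F(\rho\xi_k)|\lesssim\delta^{b/2}\bigl(f^*(z)+\delta^{-\kappa/2}\|f\|\bigr).
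\]
Therefore
\[
\|y^{-\gamma}(F-F(\rho\xi_k))1_{D_k}\|\lesssim\bigl(\delta^{b/2-\gamma}+\Lambda\,\delta^{(b-\kappa)/2}\bigr)\|f\|=o(\Lambda)\|f\|.
\]
Put $Y=(1-z^N)^be^{b\beta}$. For $t\le\rho$ we have $|\sigma(t\xi_k)|\lesssim1-t$. So \eqref{eq:growth} and dominated convergence show that, uniformly for $\|f\|\le1$,
\[
F(\rho\xi_k)\longrightarrow\frac1b\int_0^{\xi_k}Y'f\,dz=-\frac1b\int_0^{\xi_k}Yf'\,dz.
\]
Finally, $e^{-\gamma\beta}=e^{-\gamma\beta(\xi_k)}+O(\sqrt\delta)$ on $D_k$.

Let $\Phi_k=\Lambda^{-1}e^{-i\gamma\operatorname{Im}\beta(\xi_k)}\sigma^{-\gamma}1_{D_k}$. These are unit vectors with disjoint supports, whose measures tend to $0$. We have proved that
\[
-\frac b{c_jC\Lambda}\,W(\g)f=\sum_{k=1}^Ne^{-\gamma\Re\beta(\xi_k)}\Bigl(\frac1C\int_0^{\xi_k}Yf'\,dz\Bigr)\Phi_k+E_\delta f,
\]
where $\|E_\delta f\|=o(1)\|f\|$. The operator on the left belongs to $[W]$. By Lemma~\ref{lem:mergelyan}, it is as close as we wish to $\sum_k\ell_k(\cdot)\Phi_k$ when first $\eta$ and then $\delta$ are small.
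\end{proof}

\subsection{Absence of cancellation between products of different lengths}

\begin{proposition}\label{prop:nocancel}
Let $m\ge1$ and $K\ge1$. Let $Q$ be a non-commutative polynomial in $r+1$ variables, possibly zero, all of whose monomials have degree greater than $m$. There is $c>0$, depending only on $p,\alpha,m,K,r,Q$, such that
\[
L=T_{H_0}^m+Q(T_{H_0},\dots,T_{H_r})
\]
satisfies $\|L\|\ge c$ whenever $H_0,\dots,H_r\in\Hc$, $\|H_0\|_*=1$ and $\|H_j\|_*\le K$ for all $j$.
\end{proposition}

\begin{proof}
Let $\ep>0$ be small. Constants may depend on $p,\alpha,m,K,r,Q$, but only $C_\ep$ depends on $\ep$.

\emph{Step 1.} We find $a\in\D$ and an analytic map $\phi:\D\to\D$ with $\phi(0)=a$ such that the functions $h_j=(H_j\circ\phi-H_j(a))/\ep$ satisfy
\begin{equation}\label{eq:local}
\|h_j\|_\infty\le C_0,\qquad\|h_0\|_{H^2}\ge c_0>0,
\end{equation}
and such that $\|F\circ\phi\|_{H^p}\lesssim\|F\circ\phi_a\|$ for all $F\in\H(\D)$.

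If $\alpha>-1$, choose $a$ with $(1-|a|^2)|H_0'(a)|\ge\frac12$, and put $\phi(z)=\phi_a(\ep z)$, $\ep\le\frac12$. Then $|h_j|\le2K$ and $|h_0'(0)|\ge\frac12$, and the last property follows from \eqref{eq:growth}.

Let $\alpha=-1$. The Garsia function
\[
\Gamma_j(z)=\|H_j\circ\phi_z-H_j(z)\|_{H^2}^2
\]
is the Poisson integral of $|H_j|^2$ minus $|H_j(z)|^2$. It is continuous on $\overline\D$ and vanishes on $\T$. By \eqref{eq:garsia}, there are constants $\theta,c_1>0$ such that the maximum of
\[
\Gamma=\Gamma_0-\theta\sum_{j=0}^r\Gamma_j
\]
is at least $c_1$. Let $a$ be a point where it is attained. Let $\Omega$ be the component containing $a$ of
\[
\{z\in\D:\max_j|H_j(z)-H_j(a)|<\ep\}.
\]
By the maximum principle $\Omega$ is simply connected. Let $\phi$ map $\D$ conformally onto $\Omega$, with $\phi(0)=a$. Then $|h_j|\le1$, and $\|F\circ\phi\|_{H^p}\le\|F\circ\phi_a\|_{H^p}$ by Littlewood's subordination theorem.

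Let $Z\subset\T$ be the set where the radial limit of $\phi$ has modulus one. Almost everywhere on $\T\setminus Z$ we have $\max_j|h_j|=1$. The mean value property of the Poisson integral gives
\[
\Gamma_j(a)-\int_\T\Gamma_j\circ\phi\,dm_{-1}=\ep^2\|h_j\|_{H^2}^2.
\]
Since $\Gamma\le\Gamma(a)$ everywhere and $\Gamma\circ\phi=0$ on $Z$, it follows that
\[
\ep^2\Bigl(\|h_0\|_{H^2}^2-\theta\sum_j\|h_j\|_{H^2}^2\Bigr)=\int_\T(\Gamma(a)-\Gamma\circ\phi)\,dm_{-1}\ge c_1m_{-1}(Z).
\]
Thus $m_{-1}(Z)\le\ep^2/c_1\le\frac12$ for small $\ep$, and then $\|h_0\|_{H^2}^2\ge\theta\sum_j\|h_j\|_{H^2}^2\ge\theta/2$. This proves \eqref{eq:local}.

\emph{Step 2.} For a polynomial $q$, consider $f=k_a\,q\bigl((H_0-H_0(a))/\ep\bigr)$. We require that $f(0)=0$, and that $(T_{H_{i_l}}\cdots T_{H_{i_1}}f)(a)=0$ for every product of at least one letter which is a right factor, proper or not, of a monomial of $L$. These are $D$ linear conditions on $q$, where $D$ depends only on $m$ and $Q$. So they hold for some $q$ of degree at most $D$ whose coefficients have absolute values adding up to $1$. By \eqref{eq:garsia} and \eqref{eq:ka}, $\|f\|\le C_\ep$.

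For any $H$ and $F$ we have $(T_HF)\circ\phi=T_{H\circ\phi}(F\circ\phi)+T_HF(a)$. Our conditions therefore give
\[
(Lf)\circ\phi=\bigl(\ep^mT_{h_0}^m+Q(\ep T_{h_0},\dots,\ep T_{h_r})\bigr)(f\circ\phi).
\]
Moreover $f\circ\phi=k_a(a)F$, where
\[
F=\psi\,q(h_0),\qquad\psi=(1-\overline a\,\omega)^{2\kappa},\qquad\omega=\phi_a\circ\phi.
\]
Note that $\omega(0)=0$ and $\|F\|_\infty\lesssim1$. By Step 1 and \eqref{eq:ka},
\[
\|(Lf)\circ\phi\|_{H^p}\lesssim\|k_aLf\|\lesssim k_a(a)\,C_\ep\|L\|.
\]
Together with \eqref{eq:letters} and \eqref{eq:local}, this yields
\begin{equation}\label{eq:step2}
\ep^m\|T_{h_0}^mF\|_{H^p}\lesssim C_\ep\|L\|+\ep^{m+1}.
\end{equation}

\emph{Step 3.} We show that $\|T_{h_0}^mF\|_{H^p}\gtrsim1$. Let $d\mu=|h_0'|^2\log\frac1{|z|^2}\,dA$, so that $\|T_{h_0}F_1\|_{H^2}^2=\int_\D|F_1|^2d\mu$ for any $F_1$. In particular $\mu(\D)\ge c_0^2$. By subordination, $F_1=(1-\overline a\omega)^{-1/4}$ has bounded $H^2$ norm. Hence $\int_\D|\psi|^{-1/(4\kappa)}d\mu\lesssim1$, and
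\[
\mu\{|\psi|<\eta\}\lesssim\eta^{1/(4\kappa)}.
\]
The image of $\mu$ under $h_0$ has density twice the Nevanlinna counting function of $h_0$. By Littlewood's inequality \cite[Chapter 10]{Sh}, this density is at most $2\log^+(C_0/|w|)$. The area of $\{|w|<C_0:|q(w)|<\eta\}$ tends to $0$ with $\eta$, uniformly over our compact set of non-zero polynomials $q$. So for some constant $\eta>0$, both $|\psi|\ge\eta$ and $|q(h_0)|\ge\eta$ hold on a set of $\mu$-measure at least $c_0^2/2$. Thus $\|T_{h_0}F\|_{H^2}\gtrsim1$.

Since $\|T_{h_0}F\|_{H^4}\lesssim1$, H\"older's inequality gives $\|T_{h_0}F\|_{H^p}\gtrsim1$, and Lemma~\ref{lem:powers} proves the claim. Fixing $\ep$ small enough in \eqref{eq:step2}, we obtain $\|L\|\ge c$.
\end{proof}

Taking $Q=0$, we get in particular
\begin{equation}\label{eq:Tn}
\|T_G^m\|\simeq\|G\|_*^m\qquad(G\in\Hc).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

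\begin{proof}[\bf Proof of Theorem~\ref{thm:main} b)]
Type (A) is Theorem~\ref{thm:onesymbol}. For the other two types the upper bounds will hold for arbitrary symbols. In proving the lower bounds we may assume that $\g\in\Hc^d$. This follows from Lemma~\ref{lem:dilation}, because dilating $\g$ dilates $U$, $G$ and $G_j$, and $\|G\|_*\le\liminf_{r\to1}\|G_r\|_*$ by Fatou's lemma.

\emph{Type} (B). By \eqref{eq:block},
\[
W=\prod_i(M_U-\lambda_iT_G-\tau_iT_U),
\]
and \eqref{eq:letters} gives the upper bound. Every term of $W-M_{U^n}$ contains a factor $T_G$ or $T_U$. Hence $\|(W-M_{U^n})(zk_a)\|\to0$ as $a\to\xi\in\T$, while $\|zk_a\|\to1$ and $\|U^nzk_a\|\to|U(\xi)|^n$. Therefore $\|U\|_\infty^n\le\|W\|$. Since $\lambda_1\cdots\lambda_n\ne0$, \eqref{eq:Tn} gives
\[
\|G\|_*^n\lesssim\|W\|+\sum_{j=1}^n\|U\|_\infty^j\|G\|_*^{n-j}.
\]
By Young's inequality, $\|G\|_*^n\lesssim\|W\|+\|U\|_\infty^n\le2\|W\|$.

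\emph{Type} (C). Here $\mathsf T=T_{G_0}$, $\mathsf R=M_U-cT_{G_0}$ and $\mathsf L=S_U+cT_{G_0}$. Since $S_UT_{G_0}=T_{G_0}M_U$, we have $\mathsf LT_{G_0}=T_{G_0}(M_U+cT_{G_0})$. So each of the $m$ strings has the form
\[
T_{G_0}(M_U+c_1T_{G_0})\cdots(M_U+c_sT_{G_0}),\qquad c_1\cdots c_s\ne0.
\]
If $s=0$ the result follows from \eqref{eq:letters} and \eqref{eq:Tn}, so let $s\ge1$. Recall that $n=m(s+1)$. Expanding and using $T_{G_0}M_U^j=T_{G_j}$, we write $W$ as a linear combination of products
\[
T_{G_{j_1}}\cdots T_{G_{j_l}},\qquad0\le j_i\le s,\qquad\sum_i(j_i+1)=n.
\]
The coefficient of $T_{G_0}^n$ is not zero. The coefficient of $T_{G_s}^m$ is $1$, and all the other products have length greater than $m$.

Put $x=\|G_0\|_*$ and $y=\|G_s\|_*^{1/(s+1)}$. As $|G_j'|=|G_0'|^{1-j/s}|G_s'|^{j/s}$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|G_j\|_*\le x^{1-j/s}y^{j(s+1)/s}.
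\end{equation}
So each product has norm $\lesssim x^{n-t}y^t$, where $t=\frac{s+1}s\sum_ij_i\in[0,n]$, and $t\ge1$ except for $T_{G_0}^n$. This proves that $\|W\|\lesssim x^n+y^n$. With \eqref{eq:Tn}, it also shows that $\|W\|\gtrsim x^n$ if $y\le\eta x$, for a small constant $\eta\in(0,1)$.

If $y>\eta x$, multiply all the symbols by one positive constant so that $y=1$. This is harmless, because $\|W\|$, $x^n$ and $y^n$ scale in the same way. Then $\|G_s\|_*=1$, and $\|G_j\|_*\le1/\eta$ by \eqref{eq:holder}. Proposition~\ref{prop:nocancel}, with $H_0=G_s$, gives $\|W\|\gtrsim1=y^n$. In both cases $\|W\|\gtrsim x^n+y^n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main} a) and c)]
A word which is not regular is universal, by Propositions~\ref{prop:degenerate} and~\ref{prop:unbalanced}. A regular word satisfies the inequality in c), since the expressions in b) do not involve $p$. Both parts follow once we show that a universal word violates that inequality.

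Apply Definition~\ref{def:univ} with $N=1$, $\ell_1(f)=f'(0)$ and small $\ep$. The resulting operator has norm $\lesssim1$ on $A^p_\alpha(0)$. On the other hand, the restriction of $W(\g)z$ to a set of measure less than $\ep$ has $L^p$ norm $\gtrsim1$. By H\"older's inequality, $\|W(\g)z\|_{\alpha,q}\gtrsim\ep^{1/q-1/p}$, which is unbounded as $\ep\to0$.
\end{proof}

\subsection{Compositions of two analytic paraproducts}

\begin{proof}[\bf Proof of Theorem~\ref{thm:two}]
Each of the four words in a) has two blocks, with contents $g$ and $h$, so Proposition~\ref{prop:unbalanced} applies.

Let $p>1$, and let $K:A^p_\alpha(0)\to L^p(m_\alpha)$ be compact. The monomials form a basis of the reflexive space $A^p_\alpha(0)$. Hence $K$ is a norm limit of operators $\mathbb EK\Pi$, where $\Pi$ is a Taylor partial sum and $\mathbb E$ is the conditional expectation onto a finite partition $\{Z_k\}$ into sets of positive measure. Now
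\[
\|\mathbb EK\Pi f\|^p=\sum_k|\ell_k(f)|^p,\qquad\ell_k(f)=m_\alpha(Z_k)^{1/p-1}\int_{Z_k}K\Pi f\,dm_\alpha,
\]
and these functionals are as in Definition~\ref{def:univ}. This proves b) on $A^p_\alpha(0)$ for every universal word. To treat $T_gT_h$ on all of $A^p_\alpha$, apply this to the compact operator $zf\mapsto Kf$, and note that $T_gT_h(zf)=T_gT_{\tilde h}f$ with $\tilde h'=zh'$.
\end{proof}

The table gives the outcome of Theorem~\ref{thm:main} for all words with two letters and two symbols. Rows indicate the left factor, and each formula is comparable to the norm.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{||c|c|c|c||}\hline\hline
&$T_h$&$S_h$&$M_h$\\\hline\hline
$T_g$&universal&universal&$\|\int_0^zhg'\|_*$\\\hline
$S_g$&$\|\int_0^zgh'\|_*$&$\|gh\|_\infty$&$\|gh\|_\infty+\|\int_0^zhg'\|_*$\\\hline
$M_g$&universal&universal&$\|gh\|_\infty$\\\hline\hline
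\end{tabular}
\end{center}

\section{Proof of Theorem~\ref{thm:infinite}}\label{sec:infinite}

In this section all norms are those of $H^2$. The proof is a gliding hump construction with kernels, a device used for a single operator $T_g$ by Miihkinen \cite{Mi}. The inductive step is the following lemma.

\begin{lemma}\label{lem:step}
Let $g^0,h^0\in\Hc$, $u_1,\dots,u_N\in H^2$ and $0<\eta<1$. For every $a\in(0,1)$ close enough to $1$ there are distinct $\zeta_1,\dots,\zeta_N\in\T$ and $h^1\in\Hc$ with the following property. For every $r<1$ close enough to $1$, the function $g^1=(1-a^2)^{1/2}\sum_jk_{r\zeta_j}$ satisfies $|g^1|+|h^1|<\eta$ for $|z|\le1-\eta$, and
\[
\Bigl\|T_{g^0+g^1}T_{h^0+h^1}f-T_{g^0}T_{h^0}f-\sum_{j=1}^N\langle J_af,u_j\rangle k_{r\zeta_j}\Bigr\|\le\eta\|f\|\qquad(f\in H^2).
\]
\end{lemma}

\begin{proof}
Take distinct $\xi_1,\dots,\xi_N\in\T\setminus\{1\}$, and let $\Sigma$ be the union of the radii ending at $1,\xi_1,\dots,\xi_N$. As in Lemma~\ref{lem:mergelyan}, there is a continuous $\psi$ on $\Sigma$, vanishing on $[0,1]$, such that $F\mapsto\int_0^{\xi_j}\psi F\,dw$ is as close as we wish to $\langle\cdot,u_j\rangle$ for each $j$. Approximate $\psi/(1-w)$ uniformly on $\Sigma$ by the derivative of a polynomial $H$. Since $|F(w)|\le(1-|w|)^{-1/2}\|F\|$, we can achieve
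\begin{equation}\label{eq:H}
\Bigl|\int_1^{\xi_j}(1-w)H'F\,dw-\langle F,u_j\rangle\Bigr|\le\frac\eta{4N}\|F\|\qquad(F\in H^2),
\end{equation}
where the path of integration lies in $\Sigma$.

Put $h^1=H\circ\phi_a-H(a)$, $h=h^0+h^1$ and $\zeta_j=\phi_a(\xi_j)$. As $a\to1$, the functions $h^1$ stay bounded and tend to $0$ locally uniformly. So for $\|f\|\le1$ the functions $T_{h^1}f$ are bounded in $H^2$ and tend to $0$ locally uniformly, and uniformly in $f$. Since $T_{g^0}$ is compact, $\|T_{g^0}T_{h^1}\|\to0$. A change of variables gives
\[
(1-a^2)^{1/2}\,T_{h^1}f(\zeta_j)=\int_a^{\xi_j}(1-aw)H'\,J_af\,dw.
\]
As a functional of $F=J_af$, the right side converges in norm to the integral in \eqref{eq:H}. Also $|T_{h^0}f|\le C(h^0)\|f\|$ on $\overline\D$. Hence, for $a$ close to $1$, $\|T_{g^0}T_{h^1}\|\le\eta/4$ and
\begin{equation}\label{eq:values}
\bigl|(1-a^2)^{1/2}\,T_hf(\zeta_j)-\langle J_af,u_j\rangle\bigr|\le\frac\eta{2N}\|f\|.
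\end{equation}

Fix such an $a$, let $\zeta=\zeta_j$ and $F=T_hf$. Since $F'=h'f\in H^2$, we have $|F(z)-F(\zeta)|\le C(h)|z-\zeta|^{1/2}\|f\|$. The derivative of $T_{k_{r\zeta}}F-F(\zeta)k_{r\zeta}$ is $k_{r\zeta}'(F-F(\zeta))$. The Littlewood--Paley formula then gives
\[
\|T_{k_{r\zeta}}F-F(\zeta)k_{r\zeta}\|^2\le C(h)(1-r)\Bigl(1+\int_\D\frac{dA(z)}{|1-r\overline\zeta z|^2}\Bigr)\|f\|^2=o(1)\|f\|^2
\]
as $r\to1$. Moreover $g^1\to0$ locally uniformly. Because
\[
T_{g^0+g^1}T_h-T_{g^0}T_{h^0}=T_{g^0}T_{h^1}+T_{g^1}T_h,
\]
the lemma follows from \eqref{eq:values}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:infinite}]
Starting from $g^0=h^0=0$, apply Lemma~\ref{lem:step} successively, with the vectors $u_{n,j}$ and $\eta=2^{-n}\ep$ at the $n$-th step. This produces $a_n$ and $b_{n,j}=r_n\zeta_{n,j}$. The partial sums of the symbols converge locally uniformly to functions $g$ and $h$, and \eqref{eq:infinite} holds with $\|E\|\le\ep$. Taking each $r_n$ close enough to $1$, we get \eqref{eq:sep}. It implies that the Gram matrix of the $k_{b_{n,j}}$ is within $\frac12$ of the identity, so these functions form a Riesz sequence.

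Let $\Pi_n$ be the orthogonal projection onto the span of the $J_{a_n}u_{n,j}$, so that $K_nJ_{a_n}=K_nJ_{a_n}\Pi_n$. Since $J_a\to0$ weakly as $a\to1$, we may choose $a_n$ so that
\[
(1+\|K_n\|)\,\|\Pi_i\Pi_n\|\le4^{-n}\qquad(i<n).
\]
Then the operator matrix $(\Pi_i\Pi_n)$ is bounded, whence $\sum_n\|\Pi_nf\|^2\lesssim\|f\|^2$. So $T_gT_h$ is bounded if $\sup_n\|K_n\|<\infty$. Conversely, if $f$ is in the range of $\Pi_i$, the coefficients in \eqref{eq:infinite} are square summable, and
\[
\|T_gT_hf\|\ge2^{-1/2}\|K_iJ_{a_i}f\|-\ep\|f\|.
\]
Hence the norm of $T_gT_h$ is at least $2^{-1/2}\|K_i\|-\ep$ for every $i$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:testing}]
The functionals $F\mapsto\int_0^rF(t)(1-t)^{-1/2}dt$, $0<r<1$, are uniformly bounded on $\mathcal E$, because
\[
\sup_{a\in\D}\int_0^1\frac{(1-|a|^2)^{1/2}\,dt}{(1-|a|t)(1-t)^{1/2}}<\infty.
\]
Their norms tend to infinity as $r\to1$, since $\int_0^1t^k(1-t)^{-1/2}dt\simeq(k+1)^{-1/2}$. So there are $u_n\in H^2$ with $\|u_n\|=n$ and $|\langle F,u_n\rangle|\le2^{-n}$ for $F\in\mathcal E$. Apply Theorem~\ref{thm:infinite} with $N_n=16^n$ and $u_{n,j}=4^{-n}u_n$. Then $\|K_n\|=n$, so $T_gT_h$ is unbounded.

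Each $J_a$ maps $\mathcal E$ into itself. Hence, for $F\in\mathcal E$, the coefficients of $T_gT_hF$ in \eqref{eq:infinite} have $\ell^2$ norm at most $1$. This gives the first inequality, and it shows that \eqref{eq:infinite} converges in $H^2$ for $f\in H^\infty$.

For the second, recall that $|\langle k_a,k_b\rangle|=1/\cosh\varrho(a,b)$, where $\varrho$ is the hyperbolic distance. If $b_0$ is a point of $\{b_{n,j}\}$ nearest to $a$, then $\varrho(a,b)\ge\frac12\varrho(b_0,b)$ for the other points $b$ of this set. So $|\langle k_a,k_b\rangle|\le2|\langle k_{b_0},k_b\rangle|^{1/2}$, and \eqref{eq:sep} gives $\sum_{n,j}|\langle k_a,k_{b_{n,j}}\rangle|\le2$. If $F=\varphi k_a\in\mathcal E$, then $|\langle k_b,F\rangle|\le|\langle k_b,k_a\rangle|$. Since $\|u_{n,j}\|\le1$, we conclude that
\[
|\langle T_gT_hf,F\rangle|\le(2+\ep)\|f\|\qquad(f\in H^\infty).\qedhere
\]
\end{proof}

\end{document}
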